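\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\UU}{{\mathcal U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
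\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Higher cohomology of line bundles on Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Mori dream space the number of sections of a line bundle is a piecewise quasi-polynomial function of its class. Extensive computations have suggested that the higher cohomology behaves in the same way. We show that this fails from dimension three on. We construct a smooth Calabi--Yau threefold with finitely generated Cox ring, and an affine plane in its Picard group on which $h^1$ is the indicator function of a parabola. We then prove that, up to a polynomial, every cohomology function of a projective scheme occurs in large degree for line bundles on a Fano manifold. As an application, these dimensions can count the solutions of any Diophantine equation.
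\end{abstract}

\maketitle

\section{Introduction}

Closed formulae for the cohomology of line bundles are sought both in Birational Geometry, where they reflect the chamber decomposition of the effective cone, and in String Theory, where the higher cohomology groups of line bundles on a Calabi--Yau threefold count massless fields.

We work over $\CC$. For a smooth projective variety $X$ we consider the \emph{cohomology functions}
$$
h^i\colon \Pic(X)\longrightarrow\NN,\qquad D\longmapsto h^i(X,D):=\dim H^i(X,\OO_X(D)).
$$
We say that $X$ is \emph{weak Fano} if $-K_X$ is nef and big, and \emph{Calabi--Yau} if $K_X\sim0$ and $h^i(X,\OO_X)=0$ for $0<i<\dim X$. It is a \emph{Mori dream space} if $h^1(X,\OO_X)=0$ and its Cox ring is finitely generated, see \cite{HK}. Weak Fano manifolds are log Fano, hence Mori dream spaces by \cite[Corollary 1.3.2]{BCHM}.

The alternating sum of the cohomology functions is a polynomial. The behaviour expected of each single function is the following.

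\begin{definition}\label{def pqp}
A function on a finitely generated abelian group $\Lambda$ is \emph{piecewise quasi-polynomial} if $\Lambda$ is covered by finitely many \emph{pieces}, on each of which the function agrees with a polynomial. A piece is the set of elements of a coset of a finite index subgroup whose image in $\Lambda\otimes\RR$ lies in a given convex polyhedron. If semialgebraic sets are allowed in place of polyhedra, the function is \emph{weakly piecewise quasi-polynomial}.
\end{definition}

Both properties are preserved by linear combinations and by composition with affine maps.

On a toric variety all cohomology functions are piecewise quasi-polynomial, since they are combinations of lattice point counts, see \cite{EMS,Stu}. Constantin and Lukas \cite{CL} found by experiment piecewise polynomial formulae for all the $h^i$ on several Calabi--Yau threefolds. The same pattern was observed for many further complete intersections and toric hypersurfaces \cite{KS,LS}, and it was proved for various classes of surfaces and elliptic fibrations \cite{BCDL,BC}. Constantin \cite{Con} conjectured, for a range of varieties of Fano, Calabi--Yau and general type, that all the $h^i$ are encoded by the expansions of a single generating function.

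Some finiteness hypothesis is needed for such formulae. On arbitrary projective varieties one meets irrational asymptotics and irregular vanishing patterns, as shown by Cutkosky and Srinivas \cite{CS} and by Chardin, Cutkosky, Herzog and Srinivasan \cite{CCHS}. For $h^0$ it is enough to ask that the Cox ring be finitely generated.

\begin{theorem}[{see \cite[Section 2]{CLS} and \cite{Stu}}]\label{thm h0}
On a Mori dream space the function $h^0$ is piecewise quasi-polynomial.
\end{theorem}

The works quoted above lead to the following problem.

\begin{question}[cf.\ \cite{CL,Con}]\label{question}
Let $X$ be a smooth Mori dream space, for instance a Fano manifold or a Calabi--Yau threefold with finitely generated Cox ring. Are all the cohomology functions of $X$ piecewise quasi-polynomial? Are they at least weakly so?
\end{question}

For surfaces the answer is affirmative: Theorem \ref{thm h0} and Serre duality take care of $h^0$ and $h^2$, and the Riemann--Roch formula then gives $h^1$. Our first result is that the answer to the first question is negative in the next dimension, even for Calabi--Yau threefolds.

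\begin{theorem}\label{thm threefold}
There exist a smooth Calabi--Yau threefold $Z$ of Picard number seven, which is a Mori dream space, and divisors $M,N_1,N_2$ on $Z$ such that for all $(x,y)\in\ZZ^2$
\begin{equation}\label{parabola}
h^1(Z,M+xN_1+yN_2)=\begin{cases}1&\text{if }(3x+y)^2=3x-y,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
There is also a smooth weak Fano threefold with divisors satisfying \eqref{parabola}. On neither of these threefolds is $h^1$ piecewise quasi-polynomial.
\end{theorem}

Products with projective spaces give counterexamples in every dimension at least three. The mechanism is that all the cohomology in \eqref{parabola} comes from a singular curve with unipotent Jacobian. It is classical that the theta functions of such curves are polynomials, see \cite{SW}, and the parabola is the zero locus of one of them.

Formula \eqref{parabola} might suggest that it suffices to allow curved walls. Our second result excludes any repair of this kind. Here and below, $m\gg0$ for a vector $m$ means that all its entries are sufficiently large.

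\begin{theorem}\label{thm universal}
Let $\FF$ be a coherent sheaf and $L_1,\dots,L_k$ line bundles on a projective scheme $Y$, and let $i\ge0$. There exist a Fano manifold $X$, divisors $M,N_1,\dots,N_k$ on $X$, an integer $q$ and a polynomial $Q$ such that
$$
h^q\Big(X,M+\sum_{j=1}^k m_jN_j\Big)=h^i\big(Y,\FF\otimes L_1^{m_1}\otimes\cdots\otimes L_k^{m_k}\big)+Q(m),\qquad m\gg0.
$$
The same holds with a Calabi--Yau manifold in place of $X$.
\end{theorem}

In the following case no correction term is needed.

\begin{theorem}\label{thm diophantine}
For every $\Phi\in\ZZ[x_1,\dots,x_k]$ there exist a Fano manifold $X$, divisors $M,N$ on $X$ and an integer $q$ such that, for $m\gg0$,
$$
h^q(X,M+mN)=\#\{a\in\NN^k:\ a_1+\cdots+a_k=m,\ \Phi(a)=0\}.
$$
The same holds with a Calabi--Yau manifold in place of $X$.
\end{theorem}

For example, there is a Fano manifold on which, for large $m$, the group $H^q(X,M+mN)$ vanishes exactly when $m$ is prime. Thus the second part of Question \ref{question} has a negative answer too (Corollary \ref{cor primes}). Moreover, no algorithm decides whether such a group vanishes for all large $m$ (Corollary \ref{cor undecidable}).

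Two restricted forms of Question \ref{question} are not decided here: the case of smooth threefolds with $-K_X$ ample, and that of Calabi--Yau threefolds that are general in moduli. In particular, our results do not contradict the formulae proposed in \cite{CL,Con} for specific families.

\medskip

The plan of the paper is the following. In Section \ref{sec construction} we attach a conic bundle to a pair of curves on a surface and compute the cohomology of certain divisors on it. In Section \ref{sec curves} we choose the curves. Theorem \ref{thm threefold} is proved in Section \ref{sec threefolds} and Theorem \ref{thm universal} in Section \ref{sec fano}. Section \ref{sec diophantine} contains the application to Diophantine equations.

\section{Conic bundles: construction and notation}\label{sec construction}

Let $S$ be a smooth projective surface. Let $\Gamma_0,\Gamma_\infty\subset S$ be smooth irreducible curves whose numerical classes are linearly independent, and set $\Gamma:=\Gamma_0+\Gamma_\infty$. We do not assume that the two curves meet transversally.

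We denote by $X$ the blow-up of $S\times\PP^1$ along the disjoint curves $\Gamma_0\times\{0\}$ and $\Gamma_\infty\times\{\infty\}$, and by $\pi\colon X\to S$ the projection. The threefold $X$ is smooth and $R\pi_*\OO_X=\OO_S$.

\subsection{The geometry of the two sections}
Let $H$ be the pull-back to $X$ of the class of a point of $\PP^1$. For $j\in\{0,\infty\}$, we write $E_j$ for the exceptional divisor over $\Gamma_j\times\{j\}$, and $S_j$ and $G_j$ for the strict transforms of $S\times\{j\}$ and $\Gamma_j\times\PP^1$. Then
\begin{equation}\label{classes}
S_j\sim H-E_j,\qquad G_j\sim\pi^*\Gamma_j-E_j,\qquad K_X\sim\pi^*K_S-S_0-S_\infty.
\end{equation}
The surfaces $S_0$ and $S_\infty$ are disjoint sections of $\pi$. Identifying them with $S$, we have
\begin{equation}\label{normal}
S_j|_{S_j}\sim-\Gamma_j.
\end{equation}
Moreover $S_j\cap G_j=\emptyset$, because the centre $\Gamma_j\times\{j\}$ is the transversal intersection of $S\times\{j\}$ and $\Gamma_j\times\PP^1$.

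\subsection{Restricting to the sections}
To a divisor $N$ on $S$ we associate the divisor
$$
D_N:=S_0-2S_\infty+\pi^*(N-\Gamma_\infty)
$$
on $X$. Although the two centres are disjoint, the cohomology of $D_N$ detects how $\Gamma_0$ and $\Gamma_\infty$ meet in $S$.

\begin{proposition}\label{prop direct image}
For every divisor $N$ on $S$ and every $i$ we have
$$
H^{i+1}(X,D_N)\cong H^i(\Gamma,N|_\Gamma).
$$
\end{proposition}

\begin{proof}
The restriction $\OO_X\to\OO_{S_\infty}$ becomes an isomorphism after applying $R\pi_*$. Hence
\begin{equation}\label{acyclic}
R\pi_*\OO_X(-S_\infty)=0.
\end{equation}
By \eqref{normal}, restricting to $S_0$ and to $S_\infty$ gives the exact sequences
\begin{gather*}
0\to\OO_X(-S_\infty)\to\OO_X(S_0-S_\infty)\to\OO_{S_0}(-\Gamma_0)\to0,\\
0\to\OO_X(S_0-2S_\infty)\to\OO_X(S_0-S_\infty)\to\OO_{S_\infty}(\Gamma_\infty)\to0.
\end{gather*}
The first one yields $R\pi_*\OO_X(S_0-S_\infty)=\OO_S(-\Gamma_0)$. The second one then yields
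$$
0\to\pi_*\OO_X(S_0-2S_\infty)\to\OO_S(-\Gamma_0)\stackrel{\delta}{\to}\OO_S(\Gamma_\infty)\to R^1\pi_*\OO_X(S_0-2S_\infty)\to0,
$$
and there are no further direct images.

Over $S\setminus\Gamma$ the map $\pi$ is a $\PP^1$-bundle, and $S_0-2S_\infty$ has degree $-1$ on its fibres. So $\delta$ is an isomorphism there. The divisor of zeros of $\delta$ is therefore of the form $a\Gamma_0+b\Gamma_\infty$, and it is linearly equivalent to $\Gamma$. The independence of the two classes forces $a=b=1$. Thus
$$
R\pi_*\OO_X(S_0-2S_\infty)\cong\OO_\Gamma(\Gamma_\infty)[-1],
$$
and we conclude by the projection formula.
\end{proof}

To pass to a double cover of $X$ we will also need the following vanishing.

\begin{lemma}\label{lem adjoint}
If $h^0(S,N+K_S)=h^0(S,N+K_S+\Gamma_\infty)=0$, then $h^1(X,D_N+K_X)=0$.
\end{lemma}

\begin{proof}
Put $D^{(l)}:=\pi^*(N+K_S-\Gamma_\infty)-lS_\infty$. By \eqref{classes} we have $D_N+K_X\sim D^{(3)}$, and by \eqref{acyclic} the divisor $D^{(1)}$ has no cohomology. For $l=1,2$, restriction to $S_\infty$ gives the exact sequence
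$$
H^0(S,N+K_S+(l-1)\Gamma_\infty)\to H^1(X,D^{(l+1)})\to H^1(X,D^{(l)}),
$$
whose first term vanishes by assumption.
\end{proof}

\section{Line bundles on two osculating rational curves}\label{sec curves}

Let $(s,t)$ be affine coordinates on $\PP^1\times\PP^1$. Consider the graphs of two rational functions of degree two,
$$
C_0:\ t=s+s^2,\qquad\qquad C_\infty:\ s=\frac{t(2+t)}{2+3t}.
$$
These are smooth rational curves with $C_0\cdot C_\infty=5$. On $C_0$ we have
$$
s(2+3t)-t(2+t)=s^3(1-s).
$$
Hence the curves meet with multiplicity three at the origin, and transversally at $p_1=(\infty,\infty)$ and $p_2=(1,2)$.

In this section and the next one, $S$ is the blow-up of $\PP^1\times\PP^1$ at $p_1$ and $p_2$, which is a del Pezzo surface of degree six, and $\Gamma_0,\Gamma_\infty$ are the strict transforms of $C_0,C_\infty$. Let $e_1,e_2$ be the exceptional curves, and let $F_s,F_t$ be the total transforms of $\{s=\infty\}$ and $\{t=\infty\}$. Then
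$$
\Gamma_0\sim2F_s+F_t-e_1-e_2,\qquad \Gamma_\infty\sim F_s+2F_t-e_1-e_2.
$$
These classes are linearly independent, and
\begin{equation}\label{anticanonical S}
-K_S\sim\Gamma_0+F_t\sim\Gamma_\infty+F_s.
\end{equation}
The scheme $\Gamma_0\cap\Gamma_\infty$ is $\Spec\CC[s]/(s^3)$, and on it $t=s+s^2$.

For $(x,y)\in\ZZ^2$ we introduce the divisor
\begin{equation}\label{Nxy}
N_{x,y}:=F_t-e_1+x(F_s+F_t-3e_1)+y(e_2-e_1).
\end{equation}

\begin{proposition}\label{prop theta}
We have $h^0(\Gamma,N_{x,y}|_\Gamma)=1$ if $(3x+y)^2=3x-y$, and $h^0(\Gamma,N_{x,y}|_\Gamma)=0$ otherwise.
\end{proposition}

\begin{proof}
We use the coordinate $s$ on $\Gamma_0$ and the coordinate $t$ on $\Gamma_\infty$. The divisors appearing in \eqref{Nxy} avoid the origin, and they restrict as follows:
$$
\begin{array}{c|cccc}
&F_s&F_t&e_1&e_2\\ \hline
\Gamma_0&[\infty]&2[\infty]&[\infty]&[1]\\
\Gamma_\infty&[\infty]+[-2/3]&[\infty]&[\infty]&[2]
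\end{array}
$$
Therefore the sections of $N_{x,y}$ on $\Gamma_0$ and on $\Gamma_\infty$ are, respectively, the rational functions
$$
\ell(s)(1-s)^{-y}\qquad\text{and}\qquad c\,\big(1+\tfrac32t\big)^{-x}\big(1-\tfrac12t\big)^{-y},
$$
where $\ell$ is a polynomial of degree at most one and $c\in\CC$. A section on $\Gamma$ is a pair of such functions that agree on $\Gamma_0\cap\Gamma_\infty$. This means that $\ell\equiv cu$ modulo $s^3$, where
$$
u:=(1-s)^{y}\big(1+\tfrac32t\big)^{-x}\big(1-\tfrac12t\big)^{-y},\qquad t=s+s^2.
$$
The space of solutions has dimension one if the coefficient of $s^2$ in $u$ vanishes, and is zero otherwise. Modulo $s^3$ we have
$$
\log(1-s)\equiv-s-\tfrac12s^2,\quad \log\big(1+\tfrac32t\big)\equiv\tfrac32s+\tfrac38s^2,\quad \log\big(1-\tfrac12t\big)\equiv-\tfrac12s-\tfrac58s^2,
$$
so that
$$
\log u\equiv-\frac{3x+y}{2}\,s+\frac{y-3x}{8}\,s^2.
$$
Exponentiating, the coefficient of $s^2$ in $u$ is $\frac18\big((3x+y)^2-(3x-y)\big)$.
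\end{proof}

\begin{lemma}\label{lem not effective}
For all $(x,y)\in\ZZ^2$, the divisor $N_{x,y}$ satisfies the hypotheses of Lemma \ref{lem adjoint}.
\end{lemma}

\begin{proof}
Since $\Gamma_0^2=\Gamma_\infty^2=2$, the divisor $\Gamma$ is nef. We have $N_{x,y}\cdot\Gamma=1$, $K_S\cdot\Gamma=-8$ and $\Gamma_\infty\cdot\Gamma=5$. So the two divisors in question have degrees $-7$ and $-2$ on $\Gamma$, and neither is effective.
\end{proof}

\section{Counterexamples of dimension three}\label{sec threefolds}

Let $X$ be the threefold of Section \ref{sec construction} built from the surface and the curves of Section \ref{sec curves}. It has Picard number seven.

\subsection{The weak Fano threefold}

\begin{proposition}\label{prop weak fano}
The linear system $|-K_X|$ is base point free. The morphism that it defines is generically finite and contracts no surface to a point. In particular $X$ is weak Fano.
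\end{proposition}

\begin{proof}
From \eqref{classes} and \eqref{anticanonical S} we obtain three expressions for the anticanonical class:
\begin{align*}
-K_X&\sim\pi^*(-K_S)+S_0+S_\infty\\
&\sim\pi^*F_t+G_0+2S_\infty+E_\infty\\
&\sim\pi^*F_s+G_\infty+2S_0+E_0.
\end{align*}
The systems $|-K_S|$, $|F_s|$ and $|F_t|$ are base point free. The first line shows that the base locus of $|-K_X|$ lies in $S_0\cup S_\infty$. The divisors $G_0$, $S_\infty$ and $E_\infty$ are disjoint from $S_0$, so the second line shows that there are no base points on $S_0$ and that $-K_X|_{S_0}\sim F_t$. Likewise there are no base points on $S_\infty$, and $-K_X|_{S_\infty}\sim F_s$. In particular neither section is contracted to a point.

Let $C\not\subset S_0\cup S_\infty$ be an irreducible curve with $K_X\cdot C=0$. As $-K_S$ is ample, the first line shows that $C$ is a component of a fibre of $\pi$ and meets neither $S_0$ nor $S_\infty$. There is exactly one such curve, namely the middle component of the fibre over the origin. The statement follows.
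\end{proof}

\subsection{The Calabi--Yau double cover}
Choose a smooth member $B\in|-2K_X|$, and let $g\colon Z\to X$ be the double cover branched along $B$. Then $Z$ is smooth, $K_Z\sim0$ and $g_*\OO_Z=\OO_X\oplus\OO_X(K_X)$. For every divisor $D$ on $X$ we thus have
\begin{equation}\label{cover}
H^i(Z,g^*D)=H^i(X,D)\oplus H^i(X,D+K_X).
\end{equation}
Since $X$ is rational, the case $D=0$ shows that $Z$ is connected and Calabi--Yau.

\begin{proposition}\label{prop mds}
The threefold $Z$ is a Mori dream space of Picard number seven.
\end{proposition}

\begin{proof}
A morphism from a smooth projective threefold is semismall if it is generically finite and contracts no surface to a point. We use the weak Lefschetz theorem for such maps \cite[Section 2]{dCM}. It states that if a smooth surface $B'$ in a smooth projective threefold $Z$ is, as a set, the preimage of a hyperplane under a semismall morphism to a projective space, then $H^2(Z,\QQ)\to H^2(B',\QQ)$ is injective.

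By Proposition \ref{prop weak fano}, the composition of $g$ with the morphism given by $|-2K_X|$ is semismall. So the theorem applies to the ramification surface $B'=g^{-1}(B)$. The covering involution fixes $B'$ pointwise, hence it acts trivially on $H^2(Z,\QQ)$. It follows that $H^2(Z,\QQ)=g^*H^2(X,\QQ)$. As $h^1(Z,\OO_Z)=0$, the subgroup $g^*\Pic(X)$ has finite index in $\Pic(Z)$.

By \eqref{cover}, the ring $\bigoplus_{D\in\Pic(X)}H^0(Z,g^*D)$ is a free module of rank two over the Cox ring of $X$. The latter is finitely generated because $X$ is weak Fano. Finite generation of a Cox ring can be tested on a finite index subgroup of the Picard group, so $Z$ is a Mori dream space, see \cite[Section 2]{HK}.
\end{proof}

\subsection{Proof of Theorem \ref{thm threefold}}

\begin{proof}
The divisor $D_{N_{x,y}}$ is an affine function of $(x,y)$. By Proposition \ref{prop direct image}, Lemmas \ref{lem adjoint} and \ref{lem not effective} and formula \eqref{cover}, we have
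$$
h^1(Z,g^*D_{N_{x,y}})=h^1(X,D_{N_{x,y}})=h^0(\Gamma,N_{x,y}|_\Gamma).
$$
Proposition \ref{prop theta} now gives \eqref{parabola} on both threefolds, and Propositions \ref{prop weak fano} and \ref{prop mds} give their stated properties.

It remains to see that the function $\varphi$ on $\ZZ^2$ defined by \eqref{parabola} is not piecewise quasi-polynomial. The parabola has infinitely many integer points, namely
$$
(x,y)=\Big(\frac{k(k+1)}6,\frac{k(1-k)}2\Big),\qquad k\in\ZZ,\quad k\not\equiv1\pmod 3.
$$
Suppose that $\varphi$ is piecewise quasi-polynomial. Then infinitely many of these points lie in a single piece. This piece is the intersection of a convex set with a coset of a finite index subgroup $\Lambda'\subset\ZZ^2$, and on it $\varphi$ is a polynomial of some degree $d$. Two of these points are congruent modulo $(d+2)\Lambda'$. The $d+1$ points that divide the segment between them into $d+2$ equal parts then belong to the piece too. They are not on the parabola, which meets a line at most twice. So the polynomial vanishes at $d+1$ points of the line, hence on the whole line. This contradicts the value $1$ at the endpoints.
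\end{proof}

\begin{remark}
The last argument uses only the convexity of the pieces, so polyhedra may be replaced by arbitrary convex sets. The generating series of \eqref{parabola} specialises to a theta series:
$$
\sum_{x,y}\varphi(x,y)z^x=2\sum_{j\in\ZZ}z^{j(3j+1)/2}.
$$
\end{remark}

\section{Fano manifolds with prescribed cohomology}\label{sec fano}

In this section we prove Theorem \ref{thm universal}. The notation is independent of the previous sections. Let $P$ be a product of projective spaces of positive dimension, and let $\Delta$ be a divisor of multidegree $(1,\dots,1)$ on it. Notice that $-K_P-\Delta$ is very ample.

\begin{theorem}\label{thm matrix}
Let $A\colon\OO_P(-\Delta)^v\to\OO_P^w$ be any matrix of multilinear forms, with $v\ge1$ and $w\ge3$. There exist a Fano manifold $X$, a morphism $f\colon X\to P$, a divisor $M$ on $X$ and an integer $c$ such that the following statements hold for every divisor $N$ on $P$.
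\begin{enumerate}
\item[(a)] There is a long exact sequence
\begin{multline*}
\cdots\to H^l(P,N-\Delta)^v\stackrel{A}{\to}H^l(P,N)^w\to H^{l+c}(X,M+f^*N)\\
\to H^{l+1}(P,N-\Delta)^v\to\cdots.
\end{multline*}
\item[(b)] A general $Z\in|-K_X|$ is a Calabi--Yau manifold, and the restriction of $M+f^*N$ to $Z$ has the same cohomology as $M+f^*N$.
\end{enumerate}
\end{theorem}

We start from the Cayley trick, which was used in \cite{KKLL} to find complete intersections inside the derived categories of Fano manifolds. For $A=(a_{ij})$ it produces the hypersurface $\sum a_{ij}x_iy_j=0$ in $P\times\PP^{w-1}\times\PP^{v-1}$. This has ample anticanonical class, but it may be very singular. We will make it smooth by adding variables that contribute nothing to the cohomology.

\subsection{An acyclic bundle on a Grassmannian}
Fix an integer $n$ such that
\begin{equation}\label{n large}
\binom{n+1}{2}>2n+\dim P+w-1.
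\end{equation}
Let $\Gr$ be the Grassmannian of $n$-dimensional subspaces of $V=\CC^{n+2}$. Let $\UU$ and $\mathcal Q$ be its tautological subbundle and quotient bundle, and let $\sigma$ be the Pl\"ucker class. Then
$$
\dim\Gr=2n,\qquad K_{\Gr}\sim-(n+2)\sigma,\qquad c_1(\Sym^2\UU^\vee)=(n+1)\sigma.
$$

\begin{lemma}\label{lem sym}
All cohomology groups of $\Sym^2\UU$ vanish.
\end{lemma}

\begin{proof}
There is an exact Koszul sequence
$$
0\to\Sym^2\UU\to\Sym^2V\otimes\OO_{\Gr}\to V\otimes\mathcal Q\to{\textstyle\bigwedge^2}\mathcal Q\to0.
$$
By the Borel--Weil--Bott theorem the last three terms have no higher cohomology. Since $\mathcal Q$ has rank two, their global sections form the sequence $0\to\Sym^2V\to V\otimes V\to\bigwedge^2V\to0$, which is exact.
\end{proof}

\subsection{The hypersurface}
Set $\EE:=\OO_{\Gr}^v\oplus\Sym^2\UU^\vee$, and denote its rank by $c+1$. Let $\tau\colon R=\Proj\Sym\EE\to\Gr$ be the associated projective bundle, with tautological class $\eta$. Since $\EE$ is globally generated, $\eta$ is base point free and $\eta+\sigma$ is ample. Moreover
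$$
K_R\sim-(c+1)\eta-\sigma.
$$
The trivial summand of $\EE$ gives sections $y_1,\dots,y_v$ of $\eta$, and the other summand gives a subspace $\Sym^2V^\vee\subset H^0(R,\eta)$. The common zero locus of this subspace is $R_0=\Gr\times\PP^{v-1}\subset R$.

Let $T:=P\times\PP^{w-1}\times R$. Let $x_1,\dots,x_w$ be the coordinates on $\PP^{w-1}$, and let $\xi$ be its hyperplane class. We omit pull-backs from the notation. Choose a general element
$$
\beta\in H^0(P\times\PP^{w-1},\Delta+\xi)\otimes\Sym^2V^\vee,
$$
and let $X\in|\Delta+\xi+\eta|$ be the hypersurface of $T$ with equation
$$
F:=\sum_{i,j}a_{ij}x_iy_j+\beta=0.
$$

\begin{lemma}\label{lem smooth}
The hypersurface $X$ is a Fano manifold, and $|-K_X|$ is base point free.
\end{lemma}

\begin{proof}
The possible sections $\beta$ have no common zero outside $T_0:=P\times\PP^{w-1}\times R_0$. By Bertini's theorem $X$ is smooth away from $T_0$.

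We can also regard $\beta$ as a general section of the globally generated bundle $\OO(\Delta+\xi)\otimes\Sym^2\UU^\vee$ on $P\times\PP^{w-1}\times\Gr$. By \eqref{n large} the rank of this bundle exceeds the dimension of the base, so this section vanishes nowhere. Near a point of $T_0$ we may set some $y_j$ equal to $1$. The remaining $y$'s, together with a local frame $\{z_\alpha\}$ of $\Sym^2\UU^\vee$, are then coordinates on the fibres of $\tau$. Writing $\beta=\sum\beta_\alpha z_\alpha$ we find $\partial F/\partial z_\alpha=\beta_\alpha$, and these functions have no common zero. Hence $X$ is smooth along $T_0$ as well.

The divisor $-X$ has degree $-1$ on the factor $\PP^{w-1}$, so it has no cohomology, and $X$ is connected. Finally, $-K_X$ is the restriction of
\begin{equation}\label{anticanonical X}
(-K_P-\Delta)+(w-1)\xi+(c\eta+\sigma),
\end{equation}
which is ample and base point free on $T$.
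\end{proof}

\begin{proof}[Proof of Theorem \ref{thm matrix}]
Let $f$ be the projection to $P$, and set $M:=\xi+K_{R/\Gr}$. We push forward to $P$ the restriction sequence
$$
0\to\OO_T(-\Delta+K_{R/\Gr}-\eta)\stackrel{F}{\to}\OO_T(M)\to\OO_X(M)\to0.
$$
By relative duality,
$$
R\tau_*\OO_R(K_{R/\Gr}-\eta)=\EE^\vee[-c],\qquad R\tau_*\OO_R(K_{R/\Gr})=\OO_{\Gr}[-c],
$$
and multiplication by an element of $H^0(R,\eta)=H^0(\Gr,\EE)$ induces the contraction $\EE^\vee\to\OO_{\Gr}$ with it. By Lemma \ref{lem sym}, the cohomology of $\EE^\vee$ is concentrated in degree zero, with basis $y_1^\vee,\dots,y_v^\vee$. These elements annihilate $\beta$, so $F$ sends $y_j^\vee$ to $\sum_ia_{ij}x_i$. Therefore $Rf_*\OO_X(M)[c]$ is the cone of $A$, and (a) follows from the projection formula.

A general $Z\in|-K_X|$ is smooth by Lemma \ref{lem smooth}. It is Calabi--Yau by adjunction and Kodaira vanishing. By \eqref{anticanonical X}, the divisor $M+f^*N+K_X$ is the restriction of a divisor $D$ on $T$ of degree $2-w$ on the factor $\PP^{w-1}$, and $D-X$ has degree $1-w$ on that factor. As $w\ge3$, the K\"unneth formula shows that neither $D$ nor $D-X$ has cohomology. Hence $M+f^*N+K_X$ has no cohomology on $X$, which proves (b).
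\end{proof}

\subsection{From sheaves to matrices}
Assume now that $P=P^+\times P^-$, where each of $P^+$ and $P^-$ is a product of $k$ projective spaces, and put $b:=\dim P^-$. For $m\in\ZZ^k$, let $N(m)$ be a divisor of multidegree $m$ on $P^+$ and $-m$ on $P^-$. For a coherent sheaf $\GG$ on $P$ we write $\GG_m:=\GG\otimes\OO_P(N(m))$.

\begin{lemma}\label{lem top}
Let $\GG$ be a coherent sheaf on $P$.
\begin{enumerate}
\item For $m\gg0$ we have $H^l(P,\GG_m)=0$ for all $l>b$.
\item For every $0\le i\le b$ there exist a coherent sheaf $\GG'$ and a polynomial $Q$ such that $h^b(P,\GG'_m)=h^i(P,\GG_m)+Q(m)$ for $m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to\KK\to\mathcal V\to\GG\to0$, where $\mathcal V$ is a direct sum of line bundles. For $m\gg0$, the cohomology of $\mathcal V_m$ is concentrated in degree $b$, and its dimension is a polynomial in $m$. Part (1) follows by descending induction on $l$.

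We prove (2) by descending induction on $i$. If $i=b$ we take $\GG'=\GG$. If $i=b-1$, the long exact sequence and (1) give
$$
h^b(\KK_m)+h^b(\GG_m)=h^{b-1}(\GG_m)+h^b(\mathcal V_m),
$$
so we take $\GG'=\KK\oplus\GG$. If $i<b-1$, then $h^i(\GG_m)=h^{i+1}(\KK_m)$ and the induction hypothesis applies to $\KK$.
\end{proof}

\begin{proposition}\label{prop top}
For every coherent sheaf $\GG$ on $P$ there exist a Fano manifold $X$, a morphism $f\colon X\to P$, a divisor $M'$ and an integer $q$ such that
$$
h^q(X,M'+f^*N(m))=h^b(P,\GG_m),\qquad m\gg0.
$$
The same holds with a Calabi--Yau manifold in place of $X$.
\end{proposition}

\begin{proof}
Regard $\GG$ as a sheaf on the ambient space of the Segre embedding of $P$. It is $t$-regular for some $t$, so its $t$-th twist has a linear resolution there, see \cite[Section 1.8]{Laz}. Restricting the first two terms to $P$, we obtain a presentation
$$
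\OO_P(-\Delta)^v\stackrel{A}{\to}\OO_P^w\to\GG(t\Delta)\to0.
$$
After adding to $A$ three copies of the surjection $H^0(P,\Delta)\otimes\OO_P(-\Delta)\to\OO_P$, we may assume that $v\ge1$ and $w\ge3$.

Apply Theorem \ref{thm matrix} to $A$, with $N=N(m)-t\Delta$ and $m\gg0$. Since $H^{b+1}(P,N-\Delta)=0$, the group $H^{b+c}(X,M+f^*N)$ is the cokernel of
$$
A\colon H^b(P,N-\Delta)^v\to H^b(P,N)^w.
$$
By Lemma \ref{lem top}(1), applied to the kernel and to the image of $A$ twisted by $-t\Delta$, this cokernel is $H^b(P,\GG_m)$. We take $M'=M-tf^*\Delta$ and $q=b+c$. Part (b) of Theorem \ref{thm matrix} gives the Calabi--Yau manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm universal}]
Write $L_j=L_j^+\otimes(L_j^-)^{-1}$ with $L_j^+$ and $L_j^-$ very ample. These bundles embed $Y$ in a product $P=P^+\times P^-$, and $N(m)$ restricts to $L_1^{m_1}\otimes\cdots\otimes L_k^{m_k}$. Enlarging the factors, we may assume that they have positive dimension and that $b\ge i$. Now apply Lemma \ref{lem top}(2) to the push-forward of $\FF$, and Proposition \ref{prop top} to the resulting sheaf.
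\end{proof}

\section{Cohomology groups that count solutions of Diophantine equations}\label{sec diophantine}

As an application, we realise an arbitrary polynomial equation as a jumping condition. The osculating curves of Section \ref{sec curves} are replaced by a non-reduced rational curve. We first linearise the equation, following Higman \cite{Hig}.

\begin{lemma}\label{lem linearise}
For every $\Phi\in\ZZ[x_1,\dots,x_k]$ there are square integer matrices $\Theta_0,\dots,\Theta_k$ with the following property. For $a\in\ZZ^k$, the matrix $\Theta(a):=\Theta_0+\sum_ja_j\Theta_j$ has corank one if $\Phi(a)=0$, and is non-singular otherwise.
\end{lemma}

\begin{proof}
Start from the $1\times1$ matrix $(\Phi)$. Suppose that an entry of the current matrix has the form $\lambda+\mu\nu$, where $\mu\nu$ is one of its terms and $\mu,\nu$ have positive degree. Replace this entry by $\lambda$ and add a new row and a new column. Put $\mu$ at the end of the row of the entry, $-\nu$ at the bottom of its column, $1$ in the corner and $0$ in the other new positions. The Schur complement of the corner is the previous matrix, so the corank at every point is unchanged. After finitely many steps all entries have degree at most one.
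\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diophantine}]
Let $r$ be the size of the matrices of Lemma \ref{lem linearise}. Let $\Omega=\OO_{\PP^1}(-2)$, and let $\theta$ be a \v Cech cocycle, for the standard covering of $\PP^1$ by two charts, that generates $H^1(\PP^1,\Omega)\cong\CC$. Let $C$ be the curve over $\PP^1$ with structure sheaf
$$
\OO_C=\OO_{\PP^1}\oplus\Omega\varepsilon_1\oplus\cdots\oplus\Omega\varepsilon_k,\qquad \varepsilon_i\varepsilon_j=0.
$$
For $a\in\ZZ^k$, let $\LL_a$ be the line bundle on $C$ with transition function $1+\sum_ja_j\theta\varepsilon_j$. Then $\LL_a\otimes\LL_{a'}\cong\LL_{a+a'}$.

We define a coherent sheaf $\MM$ on $C$ as follows. On each chart it is $\OO^r\oplus\Omega^r$, and for a local section $\omega$ of $\Omega$ the element $\omega\varepsilon_j$ acts by $(u,u')\mapsto(0,\omega\Theta_ju)$. The two charts are glued by $(u,u')\mapsto(u,u'+\theta\Theta_0u)$, which commutes with this action. The sheaf $\MM\otimes\LL_a$ is then glued by $(u,u')\mapsto(u,u'+\theta\Theta(a)u)$. In other words, on $\PP^1$ it is an extension
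$$
0\to\Omega^r\to\MM\otimes\LL_a\to\OO_{\PP^1}^r\to0
$$
whose connecting map $H^0(\OO_{\PP^1}^r)\to H^1(\Omega^r)$ is $\Theta(a)$, up to sign. So $h^1(C,\MM\otimes\LL_a)$ equals $1$ if $\Phi(a)=0$, and $0$ otherwise.

Let $Y$ be the projective bundle over $C$ associated with the direct sum of the $\LL_a$, for $a$ in the standard basis of $\ZZ^k$. Let $\FF$ be the pull-back of $\MM$ to $Y$. For $m\ge0$ we have
$$
H^1(Y,\FF\otimes\OO_Y(m))=\bigoplus_{\substack{a\in\NN^k\\ a_1+\cdots+a_k=m}}H^1(C,\MM\otimes\LL_a),
$$
and the dimension of this space is the required number of solutions.

The bundle $\OO_Y(1)$ is very ample relative to $\gamma\colon Y\to\PP^1$. Choose $e\ge1$ such that $\OO_Y(1)\otimes\gamma^*\OO(e)$ embeds $Y$ in a projective space $P^+$. Map $Y$ to $P^-=\PP^1$ by composing $\gamma$ with a self-map of $\PP^1$ of degree $e$. This embeds $Y$ in $P=P^+\times P^-$ in such a way that $N(m)$ restricts to $\OO_Y(m)$. Here $b=1$, so Proposition \ref{prop top}, applied to the push-forward of $\FF$, completes the proof.
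\end{proof}

\begin{corollary}\label{cor primes}
There exist a Fano manifold $X$, divisors $M,N$ and an integer $q$ such that, for $m\gg0$, we have $H^q(X,M+mN)=0$ if and only if $m$ is prime. In particular $h^q$ is not weakly piecewise quasi-polynomial. The same holds for a Calabi--Yau manifold.
\end{corollary}

\begin{proof}
Take $\Phi=(x_1+2)(x_2+2)-(x_1+x_2+x_3)$. The solutions with $a_1+a_2+a_3=m$ correspond to the ordered factorisations of $m$ into two factors larger than one. A semialgebraic subset of $\RR$ is a finite union of intervals. Hence a weakly piecewise quasi-polynomial function on $\ZZ$ is a quasi-polynomial for large $m$, and its zero set is eventually periodic. The set of primes is not.
\end{proof}

\begin{corollary}\label{cor undecidable}
There is no algorithm that, given a Fano manifold $X$ and divisors $M,N$, all defined over $\QQ$, and an integer $q$, decides whether $H^q(X,M+mN)=0$ for all $m\gg0$.
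\end{corollary}

\begin{proof}
The construction above can be carried out effectively over $\QQ$. The embedding of $Y$, the regularity and the linear presentation are computed with Gr\"obner bases. A suitable $\beta$ is found by listing the rational candidates and testing $X$ for smoothness.

Apply Theorem \ref{thm diophantine} to a polynomial $\Phi$ that does not involve $x_k$. Then $H^q(X,M+mN)$ vanishes for all $m\gg0$ if and only if $\Phi$ has no zero in $\NN^{k-1}$. This is undecidable by the negative solution of Hilbert's tenth problem \cite{Mat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{BC} C.~R.~Brodie and A.~Constantin, \emph{Cohomology chambers on complex surfaces and elliptically fibered Calabi--Yau three-folds}, arXiv:2009.01275.

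\bibitem{BCDL} C.~R.~Brodie, A.~Constantin, R.~Deen and A.~Lukas, \emph{Index formulae for line bundle cohomology on complex surfaces}, Fortschr. Phys. 68 (2020).

\bibitem{CCHS} M.~Chardin, S.~D.~Cutkosky, J.~Herzog and H.~Srinivasan, \emph{Duality and tameness}, Michigan Math. J. 57 (2008), 137--155.

\bibitem{Con} A.~Constantin, \emph{Generating functions for line bundle cohomology dimensions on complex projective varieties}, Exp. Math. (2024), arXiv:2401.14463.

\bibitem{CL} A.~Constantin and A.~Lukas, \emph{Formulae for line bundle cohomology on Calabi--Yau threefolds}, Fortschr. Phys. 67 (2019).

\bibitem{CLS} A.~Constantin, A.~Lukas and E.~Sheridan, \emph{Global sections and birational geometry of Calabi--Yau type varieties}, arXiv:2609.36034.

\bibitem{CS} S.~D.~Cutkosky and V.~Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. 137 (1993), 531--559.

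\bibitem{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 759--772.

\bibitem{EMS} D.~Eisenbud, M.~Musta\c t\u a and M.~Stillman, \emph{Cohomology on toric varieties and local cohomology with monomial supports}, J. Symbolic Comput. 29 (2000), 583--600.

\bibitem{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. 46 (1940), 231--248.

\bibitem{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee and K.-S.~Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. 311 (2017), 649--661.

\bibitem{KS} D.~Klaewer and L.~Schlechter, \emph{Machine learning line bundle cohomologies of hypersurfaces in toric varieties}, Phys. Lett. B 789 (2019), 438--443.

\bibitem{LS} M.~Larfors and R.~Schneider, \emph{Line bundle cohomologies on CICYs with Picard number two}, Fortschr. Phys. 67 (2019).

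\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

\bibitem{SW} G.~Segal and G.~Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{Stu} B.~Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A 72 (1995), 302--309.

\end{thebibliography}

\end{document}
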